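\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{problem}[definition]{Problem}
\newtheorem{rem}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ZP}{\Z_{(P)}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pprime}[1]{#1_{p^\perp}}
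\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\FEt}{FEt}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fr}{Fr}

\title[Separable algebras over equivariant K-theory]{Separable algebras over equivariant K-theory \\ and cyclotomic class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the separable commutative algebras in compact modules over $G$-equivariant complex and real $K$-theory, for every finite group $G$ and after localization at any set of primes. They correspond to families of finite \'etale covers of rings of cyclotomic integers, indexed by the cyclic subgroups of $G$ and glued along the congruences between character values. Over $KU_G$, all of them come from finite $G$-sets if and only if the order of each element of $G$ is a prime power $q$ such that $\Q(\zeta_q)$ has class number one.\\
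As an application, we identify the Galois group of $KU_G$ with the \'etale fundamental group of the representation ring and give a presentation of this group.
\end{abstract}

\maketitle

\section{Introduction}
This paper has two aims. The first is to classify the separable commutative algebras over the equivariant $K$-theory spectra $KU_G$ and $KO_G$ of a finite group $G$; the results are stated in \S\ref{intro sep}. The second is to determine which of these algebras are covers in the sense of Galois theory and which admit norm maps; see \S\ref{intro gal}.

We first describe the setting. A commutative algebra $A$ in a symmetric monoidal category is \emph{separable} if its multiplication has a section that is a map of $A$-bimodules. In tensor-triangular geometry, such algebras take the place of \'etale maps. For a commutative ring $G$-spectrum\footnote{By this we mean a commutative algebra in the $\infty$-category $\Sp_G$ of genuine $G$-spectra. No norm maps are assumed.} $R$, let $\Sep(R)$ be the category of separable commutative $R$-algebras whose underlying module is compact. It contains the idempotent summands of $R$, the finite Galois extensions of $R$ in the sense of Rognes \cite{Rog} and Mathew \cite{Mat}, and the function spectra $R^S = F(S_+,R)$ of finite $G$-sets $S$ \cite{BDS}. Algebras of the last kind are called \emph{standard}.

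\begin{problem} \label{problem}
Let $R$ be a commutative ring $G$-spectrum.
\begin{enumerate}[(1)]
\item Describe $\Sep(R)$, and decide whether all of its objects are standard.
\item Determine the Galois group of $R$.
\end{enumerate}
\end{problem}

Balmer asked the first question for stable module categories \cite[Question~4.7]{Bal15}. Naumann, Pol and Ramzi took it up for ring $G$-spectra in \cite{NPR24}, where they show that all separable algebras over the sphere are standard if $G$ is a $p$-group, and that this fails for $G=C_6$. In \cite{NPR26} they describe the Galois theory of the sphere in terms of the Burnside ring. The general criterion of \cite{NPR24} requires the geometric fixed points of $R$ to be separably closed, so it does not apply to $KU_G$ for any $G \neq 1$. For the trivial group, the separable algebras of finite degree over $KU$ and $KO$ were classified by Naumann and Pol \cite[Thm.~B]{NP}.

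We solve Problem~\ref{problem} for equivariant $K$-theory and all finite groups.

\subsection{Separable algebras and cyclotomic covers} \label{intro sep}
Our starting point is B\"ohme's description of the idempotent summands of $KU_G$ \cite[Thm.~1.2]{Boe}. Let $P$ be a set of primes and $\ZP = \Z[p^{-1} \mid p \notin P]$. B\"ohme shows that the primitive idempotents of $RU(G) \otimes \ZP$ come from the Burnside ring and are indexed by the conjugacy classes of cyclic subgroups of order prime to $P$. The reason is that the branch of the prime ideal spectrum belonging to an element $g$ meets, over a prime $p$, the branch belonging to the $p$-prime part $\pprime{g}$ of $g$. An idempotent assigns zero or one to each branch, and the values must agree wherever two branches meet.

We apply this idea to arbitrary separable algebras. The value on a branch becomes a finite \'etale cover, and agreement becomes the choice of an isomorphism. More precisely, a \emph{cyclotomic cover} consists of a finite \'etale cover $X_C$ of $\Spec \ZP[\zeta_{|C|}]$ for each cyclic subgroup $C \leq G$, equivariant for conjugation, together with the following gluing data. For each cyclic $D \leq G$ and each $p \in P$ dividing $|D|$, the reduced fibre of $X_D$ over $p$ is identified with the $D$-fixed points in the fibre of $X_{\pprime{D}}$ over $p$. Here $\pprime{D}$ is the largest subgroup of $D$ of order prime to $p$. See Definition~\ref{def cover} for the details.

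\begin{thm} \label{thm main}
Let $G$ be a finite group and $P$ a set of primes. Then $\Sep((KU_G)_{(P)})$ is anti-equivalent to the category of cyclotomic covers over $\ZP$.
\end{thm}

The real analogue is Corollary~\ref{cor real}.

\begin{rem}
The cyclotomic covers in which all $X_C$ have degree at most one correspond to the idempotents classified in \cite{Boe}. That work builds on Dress' idempotents in the Burnside ring \cite{Dre} and on Atiyah's description of the prime ideals of the representation ring \cite{Ati}. We use B\"ohme's splitting to solve the problem at one prime at a time, and the congruences between $g$ and $\pprime{g}$ to assemble the solutions. We make no assumption on the degree of a separable algebra.
\end{rem}

The question of standardness thereby becomes a question in number theory, with the following answer.

\begin{thm} \label{thm standard}
For a finite group $G$, the following are equivalent:
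\begin{enumerate}[(a)]
\item Every object of $\Sep(KU_G)$ is standard.
\item The order of each element of $G$ is a prime power $q$ such that $\Q(\zeta_q)$ has class number one.
\item The order of each element of $G$ is one of
\[ 1,\ 2,\ 3,\ 4,\ 5,\ 7,\ 8,\ 9,\ 11,\ 13,\ 16,\ 17,\ 19,\ 25,\ 27,\ 32. \]
\end{enumerate}
\end{thm}

\begin{rem}
The group $A_5$ satisfies (c), although its sphere spectrum has a non-trivial idempotent summand. The group $C_{23}$ does not satisfy (c), although all separable algebras over its sphere spectrum are standard. So the separable algebras over $K$-theory, unlike its idempotents, need not come from the sphere.
\end{rem}

\subsection{Galois groups and norms} \label{intro gal}
Write $\Gal(KU_G)$ for Mathew's Galois group of the $\infty$-category of $KU_G$-modules in $\Sp_G$.

\begin{thm} \label{thm galois}
For every finite group $G$, the functor $\pi_0^G$ is an equivalence from the finite covers of $KU_G$ to the finite \'etale $RU(G)$-algebras. Hence
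\[ \Gal(KU_G) \cong \pi_1^{\text{\'et}}(\Spec RU(G)). \]
\end{thm}

Proposition~\ref{prop presentation} presents this group in terms of the unramified extensions of the fields of character values. Here are two special cases.

\begin{cor} \label{cor examples}
\leavevmode
\begin{enumerate}[i)]
\item Suppose that all characters of $G$ are rational, as is the case for the symmetric groups. Then $\Gal(KU_G)$ is free profinite of rank $\sum_{(C) \neq 1} (\omega(C)-1)$, where the sum runs over the conjugacy classes of non-trivial cyclic subgroups and $\omega(C)$ is the number of primes dividing $|C|$.
\item If $G$ has prime order $p$, then $\Gal(KU_G)$ is the Galois group of the maximal unramified extension of $\Q(\zeta_p)$ in which the prime above $p$ splits completely. Its abelianization is the ideal class group of $\Q(\zeta_p)$, and it is trivial if and only if $p \leq 19$.
\end{enumerate}
\end{cor}

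Over the sphere, a separable algebra with norm maps is standard if $G$ is solvable, but not in general \cite{NPR24}. Over $K$-theory, no hypothesis on $G$ is needed.

\begin{cor} \label{cor norms}
For $A \in \Sep(KU_G)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is standard.
\item $A$ underlies a $G$-$E_\infty$ algebra over $KU_G$.
\item The Green functor $\underline{\pi}_0(A)$ underlies a Tambara functor.
\end{enumerate}
\end{cor}

\subsection{Organization}
In \S\ref{sect local} we classify the separable algebras with $p$-adic coefficients and with $|G|$ inverted. These results are combined in \S\ref{sect glue} to prove Theorem~\ref{thm main}. Standard algebras and norms are treated in \S\ref{sect standard}, and Galois theory in \S\ref{sect galois}.

\section{Separable algebras over the blocks of K-theory} \label{sect local}
The main result of this section is Theorem~\ref{thm local}, the local form of the classification. After fixing notation in \S\ref{sub prelim}, we settle the non-equivariant case in \S\ref{sub noneq}. The idempotent splitting enters in \S\ref{sub blocks}, where it reduces the problem to geometric fixed points. We conclude in \S\ref{sub local}.

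\subsection{Preliminaries} \label{sub prelim}
For a symmetric monoidal stable $\infty$-category $\cC$, let $\Sep(\cC)$ denote the separable commutative algebras in $\cC$ with dualizable underlying object. If $R$ is a commutative ring $G$-spectrum, the dualizable $R$-modules are the compact ones, and they form the thick subcategory generated by the modules $R \wedge G/H_+$. Thus $\Sep(R)=\Sep(\Mod(R))$. We need two general facts.

\begin{thm}[\cite{Ram}, Thm.~B and Cor.~3.24; see also \cite{NP}, \S6] \label{thm sep facts}
\leavevmode
\begin{enumerate}[(1)]
\item $\Sep(\cC)$ is equivalent to the ordinary category of dualizable separable commutative monoids in the homotopy category of $\cC$.
\item The functor $\Sep$ preserves limits of symmetric monoidal stable $\infty$-categories.\footnote{Dualizability in a limit is detected componentwise by \cite[Prop.~4.6.1.11]{HA}.}
\end{enumerate}
\end{thm}

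Call an $R$-module \emph{projective} if it is a retract of $R^n$ for some $n$. The homotopy category of projective $R$-modules is symmetric monoidally equivalent to the category of finitely generated projective $\pi_0^G R$-modules. Part (1) therefore gives:

\begin{cor} \label{cor projective}
The functor $\pi_0^G$ is an equivalence from the algebras in $\Sep(R)$ with projective underlying module to the finite \'etale $\pi_0^G R$-algebras. \qed
\end{cor}

\begin{notation}
A \emph{coefficient ring} $k$ is one of the rings $\ZP$, one of the fields $\Q_p$, or the ring of integers in a finite unramified extension of $\Q_p$. In the last case we call $k$ \emph{$p$-adic}. Accordingly, let $\sphere_k$ be the $P$-local sphere, the rationalization of $\sphere_p^\wedge$, or the \'etale $\sphere_p^\wedge$-algebra with $\pi_0 = k$ \cite[Thm.~7.5.0.6]{HA}. Put $K_k = KU_G \wedge \sphere_k$. For an inclusion $k \subseteq k'$ and a $K_k$-module $M$, write $M_{k'}$ for the base change to $K_{k'}$. By flatness, base change has the effect of $- \otimes_k k'$ on the groups $\pi_*^H M$ and $\pi_* \Phi^H M$. If $M$ is compact, each $\pi_i^H M$ is finitely generated over $k$.
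\end{notation}

\begin{notation}
For a cyclic subgroup $C \leq G$, let $\Z[\zeta_C]$ be the quotient of $RU(C)$ by the virtual characters that vanish on the generators of $C$. Evaluation at a generator identifies it with $\Z[\zeta_{|C|}]$. Put
\[ k[\zeta_C] = k \otimes \Z[\zeta_C], \qquad Y_C = \Spec k[\zeta_C]. \]
Conjugation defines an action of $G$ on $\coprod_C Y_C$, and the centralizer $C_G(C)$ acts trivially on $Y_C$. Let $W(C)=N_G(C)/C$, and let $\FEt(Y_C)^{hW(C)}$ be the category of finite \'etale $Y_C$-schemes with a $W(C)$-action covering the one on $Y_C$.
\end{notation}

We have $\pi_*^H K_k = (k \otimes RU(H))[\beta^{\pm 1}]$ with $\beta$ in degree two. The geometric fixed points are commutative $KU$-algebras, and by \cite[\S7.7]{tD} their homotopy groups are
\begin{equation} \label{eq geometric}
\pi_* \Phi^H K_k = \begin{cases} k[\zeta_H][1/|H|][\beta^{\pm 1}] & \text{if $H$ is cyclic,} \\ 0 & \text{otherwise.} \end{cases}
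\end{equation}

\subsection{The non-equivariant case} \label{sub noneq}
The next result is close to those of Mathew \cite[\S6]{Mat} and Naumann--Pol \cite[Thm.~B]{NP} on even periodic ring spectra. We give a proof because we want neither to invert $2$ nor to assume finite degree. Fields count as Dedekind domains here.

\begin{prop} \label{prop noneq}
Let $R$ be a commutative $KU$-algebra with $\pi_1 R=0$. Assume that $\pi_0 R$ is a finite product of Dedekind domains $\cO$ for which $\cO \otimes \Q$ is a field. Then $\pi_0$ is an equivalence from $\Sep(R)$ to the finite \'etale $\pi_0 R$-algebras.
\end{prop}

\begin{proof}
We may assume that $\pi_0 R = \cO$ is a domain. By Corollary~\ref{cor projective}, it suffices to show that every $A \in \Sep(R)$ is projective.

The quotient $\pi_*(A \otimes \Q)/(\beta-1)$ is a finite-dimensional $\Z/2$-graded commutative algebra over $\cO \otimes \Q$. It is separable by the K\"unneth formula, and hence semisimple. Its odd elements generate a nilpotent ideal, so they vanish. It is therefore an \'etale algebra, say of dimension $n$.

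Next we use Balmer's splitting tower \cite{Bal14}, \cite[\S5]{NP}. Let $\varepsilon \in \pi_0(A \wedge_R A)$ be the idempotent for which multiplication identifies $(A \wedge_R A)[\varepsilon^{-1}]$ with $A$. Let $A^{[i]}$ be the factor of the $i$-th smash power of $A$ over $R$ on which the copies of $\varepsilon$ vanish for all pairs of distinct coordinates. Then
\[ A^{[i]} \wedge_R A \simeq (A^{[i]})^{\times i} \times A^{[i+1]}. \]
Rationally, $A^{[i]}$ parametrizes the $i$-tuples of distinct points among $n$ geometric points. So $B = A^{[n]}$ is rationally non-zero, and $A^{[n+1]}$ is rationally zero. By the nilpotence theorem of Mathew, Naumann and Noel \cite{MNN15}, a rationally trivial commutative ring spectrum is $K(1)$-acyclic at every prime $p$. Since $A^{[n+1]}/p$ is a retract of $KU/p \wedge A^{[n+1]}$, it vanishes for all $p$. Hence $A^{[n+1]}=0$ and
\[ B \wedge_R A \simeq B^{\times n}. \]

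Now localize at a non-zero prime of $\cO$, with uniformizer $\varpi$. Modules over the localized ring spectrum are determined by their homotopy groups. A compact module $M$ is thus a sum of $a$ shifts of $R$ and $b$ shifts of modules $R/\varpi^j$ with $j \geq 1$. Put $d(M)=a+2b$. The module $R/\varpi^j \wedge_R R/\varpi^l$ has a non-zero cyclic torsion module as its homotopy in each degree, so $d$ is multiplicative. As $d(B) \neq 0$, we obtain $d(A)=n$. But $a=n$ for $A$, so $b=0$. Thus $\pi_* A$ is torsion-free. It follows that $\pi_1 A=0$ and that $\pi_0 A$ is finitely generated projective, so $A$ is projective.
\end{proof}

\subsection{The idempotent splitting and geometric fixed points} \label{sub blocks}
The following lemma is well known.

\begin{lemma} \label{lemma stratum}
The functor $\Phi^H$ is an equivalence from the $G$-spectra whose geometric fixed points vanish at all subgroups not conjugate to $H$ to $\Fun(B(N_G(H)/H),\Sp)$.
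\end{lemma}

\begin{proof}
The source is closed under colimits and contains $T = G_+ \wedge_H \widetilde{E}\mathcal{P}$, where $\mathcal{P}$ is the family of proper subgroups of $H$. Any $X$ in the source restricts to zero on the members of $\mathcal{P}$, so $\map(T,X) \simeq X^H \simeq \Phi^H X$. Hence $T$ is a compact generator. Its image is the compact generator $\Sigma^\infty_+ N_G(H)/H$ of the target, and $\Phi^H$ is an equivalence on mapping spectra out of $T$. Since $\Phi^H$ preserves colimits, it is an equivalence.
\end{proof}

Fix a coefficient ring $k$. Call a subgroup of $G$ \emph{tame} if it is cyclic and its order is invertible in $k$. Call a $G$-spectrum \emph{tame} if its geometric fixed points vanish at all subgroups that are not tame. Geometric fixed points define a symmetric monoidal functor
\[ \Phi \colon \Mod(K_k) \longrightarrow \cD_k := \prod_{(C) \text{ tame}} \Mod(\Phi^C K_k)^{hW(C)}, \]
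where the product runs over conjugacy classes.

\begin{prop} \label{prop tame}
The functor $\Phi$ restricts to an equivalence from the tame $K_k$-modules to $\cD_k$. In particular, $\Phi$ is an equivalence if $|G|$ is invertible in $k$.
\end{prop}

\begin{proof}
Let $P$ be the set of primes that are not invertible in $k$. Write $O^P(H)$ for the smallest normal subgroup of $H$ whose quotient is a solvable $P$-group. By \cite[Prop.~2]{Dre}, the unit of $\pi_0^G \sphere_{(P)}$ is a sum of orthogonal idempotents $e_L$, one for each conjugacy class of subgroups with $O^P(L)=L$. The degree of $\Phi^H(e_L)$ is one if $O^P(H)$ is conjugate to $L$, and zero otherwise.

Tame subgroups satisfy $O^P(C)=C$. So a tame $P$-local $G$-spectrum $X$ is the sum of the $X[e_C^{-1}]$ for tame $C$, and the geometric fixed points of $X[e_C^{-1}]$ are concentrated at the conjugates of $C$. These $e_C$ are precisely the idempotents that define the blocks of $(KU_G)_{(P)}$ in \cite{Boe}. There are no non-zero maps between different blocks. By Lemma~\ref{lemma stratum}, geometric fixed points therefore identify the tame $P$-local $G$-spectra with $\prod_{(C)} \Fun(BW(C),\Sp_{(P)})$.

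The tame $G$-spectra form a tensor ideal, so the bar resolution of a tame $K_k$-module consists of free modules on tame $P$-local $G$-spectra. Hence $\Phi$ is fully faithful on tame modules. Its image is closed under colimits and contains all free modules, so it is all of $\cD_k$. If $|G|$ is invertible in $k$, then every $K_k$-module is tame by \eqref{eq geometric}.
\end{proof}

\begin{cor} \label{cor ff}
If $k$ is $p$-adic, then $\Phi$ is fully faithful on compact $K_k$-modules.
\end{cor}

\begin{proof}
Let $M$ and $N$ be compact. By \eqref{eq geometric}, the modules $M/p$ and $N/p$ are tame. Hence the map
\[ \map_{K_k}(M,N) \longrightarrow \map_{\cD_k}(\Phi M, \Phi N) \]
becomes an equivalence after smashing with $\sphere/p$ and its dual, so it is a $p$-adic equivalence. The homotopy groups of the source are finitely generated $\Z_p$-modules. The target is a finite product of homotopy fixed points of spectra with the same property. Both sides are therefore $p$-complete.
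\end{proof}

\begin{rem}
For a $p$-group, Corollary~\ref{cor ff} amounts to Atiyah's completion theorem \cite{Ati}. A related splitting of the $KU_G/p$-localization, indexed by the same subgroups, is due to Li \cite{Li}.
\end{rem}

\subsection{The local classification} \label{sub local}

\begin{thm} \label{thm local}
Assume that $k$ is $p$-adic or that $|G|$ is invertible in $k$.
\begin{enumerate}[i)]
\item The assignment $A \mapsto (\Spec \pi_0 \Phi^C A)_C$ is an equivalence
\[ \Sep(K_k)^{\op} \simeq \prod_{(C) \text{ tame}} \FEt(Y_C)^{hW(C)}. \]
\item If $k$ is $p$-adic and $A \in \Sep(K_k)$, then there are a $p$-adic coefficient ring $k' \supseteq k$ and a finite $G$-set $S$ such that $A_{k'}$ is an idempotent summand of $K_{k'}^S$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop noneq} applies to $\Phi^C K_k$ for every tame $C$. Together with Theorem~\ref{thm sep facts}(2), it identifies the right-hand side of i) with $\Sep(\cD_k)^{\op}$. If $|G|$ is invertible, Proposition~\ref{prop tame} finishes the proof.

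Let $k$ be $p$-adic. The functor in i) is fully faithful by Corollary~\ref{cor ff}. Let $(X_C)$ be an object of the right-hand side and $\overline{A} \in \Sep(\cD_k)$ the corresponding algebra. Since $p$ does not divide $|C|$, each $X_C$ is finite \'etale over $k$. Choose $k'$ such that all $X_C$ split over $k'$, and let $T_C$ be the finite $W(C)$-set of $k$-morphisms $\Spec k' \to X_C$. The projection to $T_C$ and the structure map to $Y_C$ define an equivariant open and closed immersion
\[ X_C \otimes_k k' = T_C \times \Spec k' \longrightarrow T_C \times (Y_C \otimes_k k'). \]
Put $S = \coprod_{(C)} G \times_{N_G(C)} T_C$. Then $T_C$ is a $W(C)$-subset of $S^C$, and $\Phi^C(K_{k'}^S) = (\Phi^C K_{k'})^{S^C}$. So $\overline{A}_{k'}$ is an idempotent summand of $\Phi(K_{k'}^S)$.

Now $\sphere_{k'}$ is a non-zero finite free $\sphere_k$-module. Hence $K_{k'}^S$ is compact over $K_k$, and $\overline{A}$ is a retract of $\Phi(K_{k'}^S)$ in $\cD_k$. By Corollary~\ref{cor ff}, the compact $K_k$-modules form a full symmetric monoidal subcategory of $\cD_k$ that is closed under retracts. Thus $\overline{A}$ comes from an algebra $A \in \Sep(K_k)$, which proves i). Corollary~\ref{cor ff} for $k'$ then shows that $A_{k'}$ is an idempotent summand of $K_{k'}^S$, which proves ii).
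\end{proof}

\section{Gluing along congruences} \label{sect glue}
We now prove Theorem~\ref{thm main}. Cyclotomic covers are defined in \S\ref{sub covers}, and one is attached to each separable algebra in \S\ref{sub functor}. In \S\ref{sub square} we show that this functor is an equivalence by comparing two arithmetic squares.

\subsection{Cyclotomic covers} \label{sub covers}
Let $k$ be a coefficient ring. For a $k$-scheme $X$ and a prime $p$, write $X|_p = (X \otimes \F_p)_{\mathrm{red}}$. The next lemma is the congruence $\chi(g) \equiv \chi(\pprime{g})$ in geometric form.

\begin{lemma} \label{lemma congruence}
Let $D$ be cyclic, let $p$ be a prime that is not invertible in $k$, and put $C=\pprime{D}$. Then
\[ Y_D|_p \to \Spec(k \otimes RU(D)) \quad \text{and} \quad Y_C|_p \to \Spec(k \otimes RU(C)) \to \Spec(k \otimes RU(D)) \]
are closed immersions with the same image. The resulting isomorphism $\theta \colon Y_D|_p \to Y_C|_p$ is the restriction of the map $Y_D \to Y_C$ given by inflation along the projection $D \to C$.
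\end{lemma}

\begin{proof}
Let $n=|D|$ and $m=|C|$. A faithful character $t$ of $D$ identifies restriction to $C$ with the quotient map $\Z[t]/(t^n-1) \to \Z[t]/(t^m-1)$. The schemes $Y_D$ and $Y_C$ are cut out by the cyclotomic polynomials $\Psi_n(t)$ and $\Psi_m(t)$. Modulo $p$, the polynomial $\Psi_m$ is separable and $\Psi_n$ is a power of it. So both reduced fibres are defined by the ideal $(p,\Psi_m(t))$. The last claim holds because inflation is a section of restriction.
\end{proof}

\begin{definition} \label{def cover}
A \emph{cyclotomic cover} over $k$ consists of the following data.
\begin{enumerate}[(1)]
\item A finite \'etale map $X_C \to Y_C$ for every cyclic subgroup $C \leq G$. The scheme $X_C$ may be empty.
\item An action of $G$ on $\coprod_C X_C$ that covers the action on $\coprod_C Y_C$, such that each $C$ acts trivially on $X_C$.
\item For every cyclic $D \leq G$ and every prime divisor $p$ of $|D|$ that is not invertible in $k$, an isomorphism
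\[ \theta_{D,p} \colon X_D|_p \xrightarrow{\ \cong\ } (X_{C}|_p)^D, \qquad C = \pprime{D}, \]
that covers $\theta$. We require $g \circ \theta_{D,p} = \theta_{gDg^{-1},p} \circ g$ for all $g \in G$.
\end{enumerate}
A morphism is a $G$-equivariant family of maps over the $Y_C$ that commutes with the $\theta_{D,p}$. We denote the resulting category by $\Cov(G;k)$.
\end{definition}

In (3), the group $D$ centralizes $C$ and so acts on $X_C$ by automorphisms over $Y_C$. Its fixed locus is therefore open and closed, and commutes with base change. No relation is imposed between the isomorphisms for different primes.

\begin{example} \label{ex standard}
A finite $G$-set $S$ defines the \emph{standard} cyclotomic cover with $X_C = S^C \times Y_C$ and $\theta_{D,p} = \mathrm{id}_{S^D} \times \theta$.
\end{example}

\subsection{The cover associated to a separable algebra} \label{sub functor}
By \eqref{eq geometric}, the geometric fixed points at $D$ do not see the primes that divide $|D|$. We recover them from the genuine fixed points. For $A \in \Sep(K_k)$ and a cyclic subgroup $D \leq G$, put
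\[ B_D(A) = \mathrm{im}\big(\pi_0^D A \to \pi_0 \Phi^D A\big), \qquad X_D(A) = \Spec B_D(A). \]
The ring $B_D(A)$ is a finite $k[\zeta_D]$-algebra, and by flatness it commutes with change of coefficients. The conjugation maps of the Mackey functor $\underline{\pi}_0(A)$ give an action as in Definition~\ref{def cover}(2). If $|D|$ is invertible in $k$, then $\Phi^D A$ is the summand of the $D$-fixed points of $A$ that belongs to Dress' idempotent $e_D$ in the Burnside ring of $D$. Hence
\begin{equation} \label{eq tame}
B_D(A) = \pi_0 \Phi^D A \qquad \text{if $D$ is tame.}
\end{equation}

\begin{prop} \label{prop functor}
Let $A \in \Sep(K_k)$ and let $D \leq G$ be cyclic.
\begin{enumerate}[i)]
\item The map $X_D(A) \to Y_D$ is finite \'etale.
\item Let $p$ be a prime divisor of $|D|$ that is not invertible in $k$, and put $C = \pprime{D}$. Then
\[ X_D(A)|_p \to \Spec \pi_0^D A \quad \text{and} \quad (X_C(A)|_p)^D \to \Spec \pi_0^C A \to \Spec \pi_0^D A \]
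are closed immersions with the same image.
\end{enumerate}
\end{prop}

\begin{proof}
If $|G|$ is invertible in $k$, then i) follows from \eqref{eq tame} and Theorem~\ref{thm local}, and ii) is vacuous. In general, i) may be checked after inverting $|G|$ and after passing to one $p$-adic coefficient ring for each non-invertible prime $p$ dividing $|G|$, since these base changes are jointly faithfully flat. Statement ii) may also be checked over a $p$-adic coefficient ring, because extensions of finite fields preserve reducedness. By Theorem~\ref{thm local}~ii), we may thus assume that $A = K_k^S[f^{-1}]$ for an idempotent $f \in \pi_0^G K_k^S$. Inverting $f$ replaces every scheme in the statement by the open and closed subscheme on which $f=1$. So it suffices to treat $A=K_k^S$.

The ring $\pi_0^D K_k^S$ is a product indexed by the $D$-orbits of $S$, and each fixed point contributes a factor $k \otimes RU(D)$. The map to geometric fixed points kills the other factors, and its image is $k[\zeta_D]^{S^D}$. Hence $X_D(A)=S^D \times Y_D$, which proves i). In the same way, $(X_C(A)|_p)^D = S^D \times Y_C|_p$. Both maps in ii) land in the open and closed subscheme $S^D \times \Spec(k \otimes RU(D))$, and over each point of $S^D$ they are the maps of Lemma~\ref{lemma congruence}.
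\end{proof}

The two sources in ii) are reduced, so there is a unique isomorphism $\theta_{D,p}$ between them over $\Spec \pi_0^D A$. It covers $\theta$. By uniqueness, it is compatible with conjugation, with maps of algebras, and with change of coefficients. We have thus constructed functors
\[ X \colon \Sep(K_k)^{\op} \longrightarrow \Cov(G;k) \]
that commute with change of coefficients. The proof above shows that $X(K_k^S)$ is the standard cover of Example~\ref{ex standard}.

\begin{lemma} \label{lemma corners}
The functor $X$ is an equivalence if $k$ is $p$-adic or if $|G|$ is invertible in $k$.
\end{lemma}

\begin{proof}
By \eqref{eq tame} and Theorem~\ref{thm local}, it suffices to show that the forgetful functor
\[ \Cov(G;k) \longrightarrow \prod_{(C) \text{ tame}} \FEt(Y_C)^{hW(C)} \]
is an equivalence. This is clear if $|G|$ is invertible. If $k$ is $p$-adic, then each $k[\zeta_D]$ is a finite product of complete local rings, so $\FEt(Y_D) \to \FEt(Y_D|_p)$ is an equivalence. If $p$ divides $|D|$, then $C=\pprime{D}$ is tame, and the pair $(X_D,\theta_{D,p})$ is a lift of $(X_C|_p)^D$ along this equivalence. Such a lift exists and is unique up to unique isomorphism. Morphisms and the $G$-action lift uniquely as well, and $D$ acts trivially on the lift because it does so on the fibre.
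\end{proof}

\subsection{The arithmetic square} \label{sub square}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Put $k=\ZP$ and $n=|G|$, and let $p$ range over the primes in $P$ that divide $n$. By Lemma~\ref{lemma corners}, it suffices to show that
\begin{equation} \label{eq square}
\mathcal{E}(k) \longrightarrow \mathcal{E}(k[1/n]) \times_{\prod_p \mathcal{E}(\Q_p)} \prod\nolimits_p \mathcal{E}(\Z_p)
\end{equation}
is an equivalence, both for $\mathcal{E}(k)=\Cov(G;k)$ and for $\mathcal{E}(k)=\Sep(K_k)$.

The map $k[\zeta_C] \to \prod_p \Z_p[\zeta_C]$ is flat and is an isomorphism modulo $n$. By formal gluing \cite[Tag~05ES]{Stacks}, the analogue of \eqref{eq square} for $k[\zeta_C]$-modules is an equivalence. Being finite \'etale can be checked after a faithfully flat base change, so finite \'etale algebras glue, and with them the group actions. The isomorphism $\theta_{D,p}$ involves only the fibres over $p$, which are the same over $k$ and over $\Z_p$. This settles the first case.

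For the second, put $K=K_k$ and $K'=\prod_p K_{\Z_p}$, so that $K/n \simeq K'/n$. The symmetric monoidal functor
\[ \Mod(K) \longrightarrow \Mod(K[1/n]) \times_{\Mod(K'[1/n])} \Mod(K') \]
has a right adjoint, which sends an object with components $M_1$ and $M_2$ to the pullback $M = M_1 \times_{M_2[1/n]} M_2$. The unit is an equivalence after inverting $n$ and modulo $n$, so it is an equivalence. If $M=0$, then $M_1 = M[1/n] = 0$, hence $M_2[1/n]=0$, and hence $M_2=M=0$. So the right adjoint is conservative, and the adjunction is an equivalence. Now apply Theorem~\ref{thm sep facts}(2).
\end{proof}

\begin{cor} \label{cor real}
The category $\Sep((KO_G)_{(P)})$ is anti-equivalent to the category of cyclotomic covers over $\ZP$ with an involution that covers complex conjugation on each $Y_C$ and commutes with the $G$-action and the $\theta_{D,p}$.
\end{cor}

\begin{proof}
Complex conjugation makes $KO_G \to KU_G$ a faithful $C_2$-Galois extension, and so $\Mod(KO_G) \simeq \Mod(KU_G)^{hC_2}$ \cite[\S9]{MNN17}. The same holds $P$-locally. By Theorem~\ref{thm sep facts}, a separable algebra over $(KO_G)_{(P)}$ is therefore a separable algebra over $(KU_G)_{(P)}$ with a semilinear involution. The construction in \S\ref{sub functor} is natural for semilinear maps, so the claim follows from Theorem~\ref{thm main}.
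\end{proof}

\section{Standard algebras} \label{sect standard}
From now on $k=\Z$. We prove Theorem~\ref{thm standard} in \S\ref{sub class} and Corollary~\ref{cor norms} in \S\ref{sub norms}. Two facts will be used repeatedly. First, $\Spec \Z$ is simply connected by Minkowski's theorem, so any cyclotomic cover has $X_1 = S \times \Spec \Z$ for a finite $G$-set $S$. If the cover is standard, it is the one defined by this $S$. Second, each $Y_C$ is connected, so every component of $X_C$ meets the fibre over every prime.

\subsection{Class numbers} \label{sub class}
Conditions (b) and (c) of Theorem~\ref{thm standard} are equivalent by Masley and Montgomery's list of the cyclotomic fields of class number one \cite{MM}. A familiar argument with discriminant bounds also excludes non-abelian unramified extensions of these fields.

\begin{lemma} \label{lemma simply connected}
If $q$ is one of the numbers in Theorem~\ref{thm standard}(c), then $\Spec \Z[\zeta_q]$ is simply connected.
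\end{lemma}

\begin{proof}
We may assume $q=p^a \geq 3$, so that $\Q(\zeta_q)$ is totally complex. Its root discriminant is $\delta = p^{a-1/(p-1)}$. The largest value on the list occurs for $q=25$, so $\log \delta \leq \frac{7}{4} \log 5 < 2.82$. Suppose that $L$ is a non-trivial finite unramified Galois extension of $\Q(\zeta_q)$. Its Galois group is perfect because the class number is one, so it has order at least $60$. Thus $N=[L:\Q] \geq 120$, and $L$ also has root discriminant $\delta$. The unconditional Odlyzko--Poitou bound \cite{Poi} gives
\[ \log \delta \geq \gamma + \log 4\pi - 6.87\, N^{-2/3} > 2.82, \]
where $\gamma$ is Euler's constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm standard}]
Assume (c), and consider a cyclotomic cover with $X_1=S \times \Spec \Z$. Let $D \neq 1$ be cyclic. Its order is a power of a prime $p$, so $Y_D|_p = \Spec \F_p$, and the only gluing datum involving $X_D$ is
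\[ \theta_{D,p} \colon X_D|_p \cong S^D \times \Spec \F_p. \]
By Lemma~\ref{lemma simply connected}, $X_D$ is a disjoint union of copies of $Y_D$. So $\theta_{D,p}$ extends uniquely to an isomorphism $X_D \cong S^D \times Y_D$ over $Y_D$. By uniqueness, these isomorphisms are $G$-equivariant. The cover is thus standard, and (a) follows from Theorem~\ref{thm main}.

Now assume that (b) fails. We construct a non-standard cover in each of two cases.

\emph{Case 1: $G$ has a cyclic subgroup $D$ of order $p\ell$ for distinct primes $p$ and $\ell$.} This case parallels the example for the sphere in \cite{NPR24}. Start with the standard cover of the trivial $G$-set $\{\pm 1\}$, and compose $\theta_{D',p}$ with the transposition for every conjugate $D'$ of $D$. If the new cover were standard, it would be isomorphic to the old one. Such an isomorphism is given by a sign $s_C$ for each $C$. Let $C_p$ and $C_\ell$ be the subgroups of $D$ of prime order. Compatibility with the gluing data requires
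\[ s_D = -s_{C_\ell}, \qquad s_D = s_{C_p}, \qquad s_{C_p} = s_1 = s_{C_\ell}, \]
which is impossible.

\emph{Case 2: all elements of $G$ have prime power order.} Then there is a cyclic $p$-subgroup $D$ such that $\Q(\zeta_{|D|})$ has class number $h>1$. Its Hilbert class field gives a connected finite \'etale cover $X' \to Y_D$ of degree $h$. The prime above $p$ is principal and so splits completely. Hence $X'|_p$ consists of $h$ copies of $\Spec \F_p$.

Let $S$ be the disjoint union of $h$ copies of $G/D$. In the standard cover of $S$, replace the part indexed by the conjugates of $D$ with $G \times_D X'$, where $D$ acts trivially on $X'$. Then $X_D = W(D) \times X'$. Both $X_D|_p$ and $S^D \times \Spec \F_p$ consist of $h$ free $W(D)$-orbits of $\F_p$-points. Choose an equivariant isomorphism $\theta_{D,p}$ between them and extend it to the conjugates of $D$. No other gluing datum involves $X_D$, since all cyclic subgroups have prime power order. We obtain a cyclotomic cover in which $X_D$ is not a union of copies of $Y_D$, so it is not standard.
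\end{proof}

\subsection{Norms} \label{sub norms}

\begin{proof}[Proof of Corollary~\ref{cor norms}]
The spectrum $KU_G$ is a $G$-$E_\infty$ ring \cite{Joa}, so (a) implies (b). That (b) implies (c) is a theorem of Brun \cite{Bru}.

Assume (c), and write $X_D=X_D(A)$. We have $\pi_0^1 A = \Z^S$ for a finite $G$-set $S$. Let $f_s$ be the characteristic function of $s \in S$. For cyclic $D$ and $s \in S^D$, the norm
\[ f_{D,s} = N_1^D(f_s) \in \pi_0^D A \]
is idempotent. These elements are compatible with conjugation. Since $D$ fixes $f_s$, the multiplicative double coset formula shows that $f_{D,s}$ restricts to $f_{C,s}$ for every $C \leq D$. Let $X_D(s) \subseteq X_D$ be the open and closed subscheme on which $f_{D,s}=1$.

We claim that $X_D$ is the disjoint union of the $X_D(s)$ for $s \in S^D$, and that each of them has degree one over $Y_D$. This holds for $D=1$. Otherwise, let $p$ divide $|D|$ and put $C=\pprime{D}$. By induction, $(X_C|_p)^D$ is the disjoint union of the $X_C(s)|_p$ for $s \in S^D$. Since $\theta_{D,p}$ is a map over $\Spec \pi_0^D A$, it identifies $X_D(s)|_p$ with $X_C(s)|_p$. So the claim holds on the fibre over $p$, and hence on $X_D$.

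We obtain equivariant isomorphisms $X_D \cong S^D \times Y_D$. The argument applies to every $p$ dividing $|D|$, and shows that they carry $\theta_{D,p}$ to the standard gluing datum. So $A$ is standard by Theorem~\ref{thm main}.
\end{proof}

\section{Galois theory of equivariant K-theory} \label{sect galois}
In \S\ref{sub finite covers} we locate the finite covers among the separable algebras and deduce Theorem~\ref{thm galois}. The Galois group is made explicit in \S\ref{sub presentation}.

\subsection{Finite covers} \label{sub finite covers}
Write $K=KU_G$. A commutative $K$-algebra $B$ is \emph{descendable} if $K$ lies in the thick tensor ideal generated by $B$. The ring $RU(G)$ has no idempotents other than zero and one. In this situation, the \emph{finite covers} of \cite[\S\S5--6]{Mat} are the commutative $K$-algebras $A$ with $B \wedge_K A \simeq B^{\times r}$ as $B$-algebras, for some $r \geq 0$ and some descendable $B$. They are anti-equivalent to the finite sets with a continuous action of the profinite group $\Gal(K)$, and they belong to $\Sep(K)$ by \cite[Thm.~A]{NP}.

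Theorem~\ref{thm galois} follows from Corollary~\ref{cor projective} and the next result.

\begin{prop} \label{prop covers}
For $A \in \Sep(K)$ with cyclotomic cover $(X_C)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is a finite cover.
\item All the maps $X_C \to Y_C$ have the same degree $r$.
\item $C_G(C)$ acts trivially on $X_C$ for every cyclic $C \leq G$.
\item $A$ is projective as a $K$-module.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{(a) $\Rightarrow$ (b):} If $B$ is descendable, then $\Phi^C B \neq 0$ for cyclic $C$. Applying $\Phi^C$ to $B \wedge_K A \simeq B^{\times r}$ shows that $\pi_0 \Phi^C A$, which is projective by Proposition~\ref{prop noneq}, has rank $r$. By \eqref{eq tame} with rational coefficients, this rank is the degree of $X_C$.

\emph{(b) $\Rightarrow$ (c):} It suffices to show that each non-trivial $u \in C_G(C)$ of $p$-power order acts trivially on $X_C|_p$, because the fixed locus of $u$ in $X_C$ is open and closed. If $p$ does not divide $|C|$, then $D = C \times \langle u \rangle$ is cyclic. Comparing degrees along $\theta_{D,p}$ gives $(X_C|_p)^D = X_C|_p$. If $p$ divides $|C|$, then $u$ acts trivially on $X_{\pprime{C}}$ by the first case, and hence on $X_C|_p$ by the equivariance of $\theta_{C,p}$.

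\emph{(c) $\Rightarrow$ (b):} The isomorphism $\theta_{D,p}$ shows that $X_D$ and $X_{\pprime{D}}$ have the same degree. Removing one prime at a time leads from $D$ to the trivial group.

\emph{(b), (c) $\Rightarrow$ (d):} Let $p$ be any prime. Choose a $p$-adic coefficient ring $k$ over which $X_C$ and $Y_C$ split for all $C$ of order prime to $p$. Then $Y_C \otimes k$ is a union of copies of $\Spec k$, and the stabilizer of each copy in $N_G(C)$ is $C_G(C)$. So $X_C \otimes k$ is equivariantly isomorphic to $r$ copies of $Y_C \otimes k$, and $A_k \simeq K_k^{\times r}$ by Theorem~\ref{thm local}. As $p$ varies, the rings $k$ are jointly faithfully flat over $\Z$. It follows that $\pi_1^G A=0$, that the finitely generated $RU(G)$-module $\pi_0^G A$ is projective, and that
\[ RU(H) \otimes_{RU(G)} \pi_*^G A \longrightarrow \pi_*^H A \]
is an isomorphism for all $H \leq G$. Choose a projective $K$-module $M$ and a map $M \to A$ that is an isomorphism on $\pi_0^G$. It is then an isomorphism on all $\pi_*^H$, hence an equivalence.

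\emph{(d) $\Rightarrow$ (a):} The finite \'etale $RU(G)$-algebra $\pi_0^G A$ is split by some faithfully flat finite \'etale algebra. Let $B \in \Sep(K)$ correspond to the latter under Corollary~\ref{cor projective}. Then $B$ splits $A$, and $B$ is descendable because $K$ is a retract of it.
\end{proof}

\begin{rem}
Since $KO_G \to KU_G$ is descendable, a commutative $KO_G$-algebra is a finite cover if and only if its base change to $KU_G$ is one. As in Corollary~\ref{cor real}, the finite covers of $KO_G$ therefore correspond to the finite \'etale $RU(G)$-algebras with an involution that extends complex conjugation.
\end{rem}

\subsection{A presentation of the Galois group} \label{sub presentation}
For a cyclic subgroup $C \leq G$, let $F_C$ be the fixed field of $N_G(C)$ in $\Q[\zeta_C]$. It depends only on the conjugacy class of $C$, and is the field generated by the values of the characters of $G$ at a generator of $C$. Let $\cO_C$ be its ring of integers and put $\Pi_C = \pi_1^{\text{\'et}}(\Spec \cO_C)$.

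Define a graph whose vertices are the conjugacy classes of cyclic subgroups. For each vertex $(D)$, each prime divisor $p$ of $|D|$ and each prime $\fp$ of $F_D$ above $p$, draw an edge from $(D)$ to $(C)$, where $C=\pprime{D}$. This graph is connected. Inflation gives an inclusion $F_C \subseteq F_D$. Let $\fq$ be the prime of $F_C$ below $\fp$, let $f(\fp)$ be the residue degree of $\fp$ over $\fq$, and choose Frobenius elements $\Fr_\fp \in \Pi_D$ and $\Fr_\fq \in \Pi_C$.

\begin{prop} \label{prop presentation}
The group $\Gal(KU_G)$ is the quotient of the free profinite product of the groups $\Pi_C$ and of one copy of $\widehat{\Z}$ with generator $t_\fp$ for each edge by the relations
\[ t_\fp \Fr_\fp t_\fp^{-1} = \Fr_\fq^{f(\fp)} \]
for all edges, and $t_\fp=1$ for the edges in a chosen spanning tree.
\end{prop}

\begin{proof}
Consider a cyclotomic cover that satisfies Proposition~\ref{prop covers}(c). The action of $N_G(D)$ on $X_D$ factors through $N_G(D)/C_G(D) = \Gal(\Q[\zeta_D]/F_D)$. The inertia group at a prime above $p$ is trivial unless $p$ divides $|D|$. In that case it consists of the classes of the elements that centralize $C=\pprime{D}$. These act trivially on $X_C$, and hence on $X_D|_p$. A finite \'etale cover on whose geometric fibres all inertia groups act trivially descends to the quotient, as one sees over the strict henselizations of the base. So $X_D$ is the pullback of a unique finite \'etale cover $X'_D$ of $\Spec \cO_D$.

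The group $N_G(D)$ acts on both sides of $\theta_{D,p}$ through its image in $\mathrm{Aut}(C)$, and this image acts freely on $Y_C|_p$. So $\theta_{D,p}$ descends as well. It amounts to giving, for each $\fp$ above $p$, an isomorphism from the fibre of $X'_D$ at $\fp$ to the pullback of the fibre of $X'_C$ at $\fq$. Conversely, any such system of covers and isomorphisms pulls back to a cyclotomic cover satisfying Proposition~\ref{prop covers}(c).

A finite cover of $KU_G$ is thus the same as a finite $\Pi_C$-set for each vertex, together with a bijection $t_\fp$ for each edge that intertwines $\Fr_\fp$ and $\Fr_\fq^{f(\fp)}$. Identifying all the sets along the spanning tree gives the presentation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor examples}]
\emph{Ad i):} All $F_C$ equal $\Q$, so all $\Pi_C$ are trivial. The Galois group is free on the edges outside a spanning tree, and $\omega(C)$ edges start at the vertex $(C)$. \\
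\emph{Ad ii):} The graph is a single edge and $\Pi_1$ is trivial. So $\Gal(KU_G)$ is the quotient of $\Pi_G$ by the closed normal subgroup generated by $\Fr_\fp$, as claimed. The prime $\fp$ is principal, so class field theory identifies the abelianization with the class group. This is non-trivial for $p \geq 23$ by \cite{MM}, while $\Pi_G$ is trivial for $p \leq 19$ by Lemma~\ref{lemma simply connected}.
\end{proof}

\end{document}
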